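# The internal clock at strong disorder: an exact master curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the disordered $t$–$V$ chain suggest that entanglement acts as an internal clock: temporal density fluctuations $\mathscr F$ at different disorder strengths $W$ fall on one curve when plotted against the entropy. We prove such a collapse in the limit of strong disorder and determine the curve,
$$\overline{\mathscr S}_2=u-\ln(1+u),\qquad W\overline{\mathscr F}=F_0e^{-2u},$$
where $u\propto\ln t$ and $F_0$ is explicit. It holds in the thermodynamic limit, at every interaction $V\neq0$, for dimer states approaching the Néel state. For the Néel state itself we obtain the same curve at weak interaction, with the annealed Rényi entropy as the clock. Neither local integrals of motion nor random phases are assumed. Along the curve the entropy is strictly convex in $\ln t$ while the imbalance stays frozen. Collapse and upward curvature therefore do not by themselves establish delocalization.

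## I. Introduction

A strongly disordered, interacting wire relaxes so slowly that simulations struggle to distinguish many-body localization (MBL) from thermalization. Evers, Modak and Bera [1] proposed to replace laboratory time by the entanglement entropy. They quenched a Néel state in chains of up to 26 sites. After a fitted rescaling, the imbalance traces collapse for $W\le3$, and the density fluctuations of Ref. [2] collapse up to strong disorder. They read this, together with an upward curvature of the entropy against $\ln t$, as evidence against an MBL transition in the simulated range.

The internal clock has since been reviewed [3] and carried over to driven systems [4]. To our knowledge it has remained a numerical observation. The master curve has not been derived, and it has not been shown to survive in long wires.

Here we derive the collapse of the fluctuations from the microscopic Hamiltonian as $W\to\infty$. The master curve is
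$$\overline{\mathscr S}_2=u-\ln(1+u),\qquad W\overline{\mathscr F}=F_0\,e^{-2u}. \tag{1}$$

The intuition builds on the dephasing picture of Refs. [5–7]. Both observables compare two copies of the system. Near the Néel state, the copies differ at dilute, Poisson-distributed positions. Let $u$ be the mean number of such positions within one dephasing range.

(i) A local oscillation survives if there is no difference within that range on either side. This has probability $e^{-2u}$.

(ii) The copies contribute to the purity if the gap between differences that contains the cut exceeds the range. This has probability $(1+u)e^{-u}$.

The task is to prove that the $t$–$V$ chain has a sharp dephasing range, common to both observables. This requires lower as well as upper bounds on its effective couplings. Section III does so at fixed interaction, and Sec. IV treats the exact Néel state at weak interaction.

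## II. Theoretical setting

### A. Model and Method

With $z_j=n_j-\frac12$, the Hamiltonian of Ref. [1] is
$$H=\sum_j\epsilon_jz_j+\sum_bK_b,\qquad K_b=-\frac{a_b}{2}\left(c_j^\dagger c_{j+1}+\text{h.c.}\right)+v_bz_jz_{j+1}, \tag{2}$$
where $b=(j,j+1)$, $a_b=1$ and $v_b=V$. The labels on $a_b,v_b$ are kept for bookkeeping. The $\epsilon_j$ are independent and uniform on $[-W,W]$. The chain is open, with sites $-L/2<j\le L/2$ and $L$ divisible by four.

We quench a product state of the dimers $(2i-1,2i)$,
$$|\Psi_q\rangle=\bigotimes_i\left(\sqrt{1-q}\,|10\rangle+\sqrt q\,|01\rangle\right). \tag{3}$$
It is half filled, and $q=0$ is the Néel state. We write $p(\cdot)$ for the probability of a configuration of dimers. Two independent configurations agree on a given dimer with probability
$$y=q^2+(1-q)^2 .$$

All results are analytical. The main tool is a normal form of finite order with a controlled remainder.

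### B. Observables

Let $\hat\rho$ be the reduced state of the sites $j\le0$. We consider
$$\mathscr S_{\rm e}=-\operatorname{Tr}\hat\rho\ln\hat\rho,\qquad \mathscr S_2=-\ln\operatorname{Tr}\hat\rho^2,\qquad \mathscr I=\frac2L\sum_j(-1)^{j+1}\langle n_j\rangle .$$
The density fluctuations are $\mathscr F=L^{-1}\sum_j\mathscr F_j$, where $\mathscr F_j(t)$ is the variance of $\langle n_j(s)\rangle$ over a window $|s-t|\le\Delta t/2$ of fixed length. An overline denotes the disorder average. The window enters the results only through
$$F_n=\frac18\int_{-\infty}^{\infty}\frac{\delta^n\,\kappa(\delta)\,d\delta}{(1+\delta^2)^2},\qquad \kappa(\delta)=1-\operatorname{sinc}^2\!\left(\tfrac{\Delta t}{2}\sqrt{1+\delta^2}\right), \tag{4}$$
with $n=0,2$ and $\operatorname{sinc}x=\sin x/x$. For a long window both constants tend to $\pi/16$.

## III. Fixed interaction – Results & Discussion

### A. Entanglement entropy as an internal clock

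**Theorem 1.** Fix $V\ne0$, $0<q<1$ and a non-integer $\tau>2$. Put
$$t=W^\tau,\qquad k=\lceil\tau/3\rceil,\qquad k'=\lfloor(\tau+1)/3\rfloor .$$
Let $W,L\to\infty$ at arbitrary relative rates, so that the thermodynamic limit may be taken first.

(a) $\overline{\mathscr I}\to1-2q$.

(b) $\overline{\operatorname{Tr}\hat\rho^2}\to P_k=y^k[1+k(1-y)]$, and
$$\limsup\overline{|\mathscr S_2+\ln P_k|}\le y^{-k}\sqrt{1-y}. \tag{5}$$

(c) $W\overline{\mathscr F}$ converges to
$$f=\tfrac12\left[(2y-1)F_0+2(1-y)F_2\right]y^{2k}+\tfrac12\left[q^4+(1-q)^4\right]F_0\,y^{2k'}. \tag{6}$$

(d) $\overline{\mathscr S}_2$ and $\overline{\mathscr S}_{\rm e}$ converge to limits $s_2$ and $s_{\rm e}$, with $-\ln P_k\le s_2\le k\ln(1/y)$. As $\tau\to\infty$,
$$s_{\rm e}/k\to h(q)=-q\ln q-(1-q)\ln(1-q).$$

**Corollary (master curve).** After the limit of Theorem 1, let $q\to0$ with $2q\tau/3\to u>0$. Then Eq. (1) holds and $\overline{\mathscr I}\to1$.

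Indeed, $k(1-y)\to u$, both $y^k$ and $y^{k'}$ tend to $e^{-u}$, and the right side of (5) vanishes.

We prove Theorem 1 in the next three subsections.

### B. Dephasing frequencies

Fix an integer $N>2\tau$ and a window $\Lambda$ of $6N$ sites centered on a bond $(l,r)$. We need two parametrizations of its fields.

- In the *generic* case, $\epsilon_j=Wx_j$ for all $j$.
- In the *resonant* case, $x_l=x_r$ and $\epsilon_{l,r}=Wx_l\pm\delta/2$. The term $\delta(z_l-z_r)/2$ is counted as part of $K_{(l,r)}$.

We exclude the null set on which some $\sum m_jx_j$ with $m_j\in\{0,\pm1\}$ vanishes without doing so identically. Put $H_0=\sum_{j\in\Lambda}x_jz_j$. An operator on $\Lambda$ that commutes with $H_0$ then conserves every $n_j$, except that on a resonant bond only $n_l+n_r$ is conserved.

**Lemma 1.** There is an anti-Hermitian $G=O(1/W)$ acting on $\Lambda$ such that
$$e^GHe^{-G}=WH_0+\sum_{n=1}^NW^{1-n}D_n+H_\partial+O(W^{-N}),\qquad [D_n,H_0]=0. \tag{7}$$
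Here $H_\partial$ is the sum of a left and a right part, neither acting within $N$ sites of $(l,r)$. The norm bounds are locally uniform in $(x,\delta)$. They are independent of $L$ and of the fields outside $\Lambda$.

*Proof.* Apply the Schrieffer–Wolff recursion [8] to the Hamiltonian restricted to $\Lambda$, with $G=\sum_{n\le N}W^{-n}G_n$. At order $W^{1-n}$ one finds $[G_n,H_0]+R_n$. Here $R_1=\sum_bK_b$, and later $R_n$ consist of nested commutators of $G_1,\dots,G_{n-1}$ with $H_0$ and the $K_b$. Let $D_n$ be the projection of $R_n$ on the commutant of $H_0$. Choose $G_n$, with zero projection, to cancel the rest. Taylor's theorem bounds the remainder.

Terms outside $\Lambda$ commute with $G$. Expand the conjugates of the two boundary bonds to order $N$. Each order enlarges their support by at most one site, so they can be included in $H_\partial$. ∎

The operator $D_n$ is a homogeneous polynomial of degree $n$ in $a_b$, $v_b$ and $\delta$. For a bond $(j,j+1)$, write $s=n_j-n_{j+1}$ and $\xi=x_j-x_{j+1}$.

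**Lemma 2.** Consider a monomial of $D_n$ with nonzero coefficient.

(i) Its bonds form an interval, on whose sites the coefficient acts. The coefficient is rational in $x$ and homogeneous of degree $1-n$. It involves only those $x_j$ that belong to a bond carrying a factor $a_b$.

(ii) Any $d$ consecutive nonresonant bonds of the interval contribute degree at least $\lfloor3d/2\rfloor$. For odd $d$, equality forces the pattern $v\,a^2v\cdots a^2v$. For even $d$, equality with $a^2$ on the first bond forces $a^2v\cdots a^2v$.

(iii) If the monomial alternates between $v$ and $a^2$ on nonresonant bonds and contains a $v$, its coefficient is the product of

- $z_j$ for each end site reached by a $v$,
- $+s/(4\xi^2)$ for an $a^2$ at the left end and $-s/(4\xi^2)$ for one at the right end,
- $-s/(2\xi^3)$ for each inner $a^2$.

*Proof.* Part (i) follows by induction, because disjointly supported terms commute and denominators contain only the fields of sites whose occupation changes.

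For (ii), conjugate with the parity of the particle number to the left of a nonresonant bond $b$. This reverses $a_b$ and leaves $D_n$ invariant, so $a_b$ occurs in even powers.

Next suppose that $a=0$ on both bonds at a site $j$. Then $n_j$ is conserved, all terms to its left commute with all terms to its right, and no monomial contains both bonds. Hence of any two neighboring bonds in the interval, at least one carries $a^2$. The degree is therefore at least $d+\lfloor d/2\rfloor$, and the equality cases follow by counting.

For (iii), set all couplings absent from the monomial to zero. The chain becomes a row of single sites and pairs, linked by the $v_b$, and the $D_n$ give its nondegenerate perturbation series. At a link $b=(j,j+1)$, the Hellmann–Feynman theorem gives
$$\partial_{v_b}E\big|_{v_b=0}=\partial_{\epsilon_j}E_{\rm left}\;\partial_{\epsilon_{j+1}}E_{\rm right}.$$
Apply this to every link. Each end unit is differentiated once, and each inner pair once in each of its two fields. The $a^2$ term in the energy of a pair is $sa^2/(4W\xi)$, which gives the listed factors. ∎

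**Lemma 3.** Let $\omega=\sum_{n\ge0}W^{-n}\omega_n$ be analytic in $(1/W,x,\delta)$, with $\omega_n$ rational in $x$.

(i) If $\omega_n=0$ for all $n<\tau$, then $t\omega\to0$.

(ii) If some $\omega_n$ with $n<\tau$ is nonconstant, then the integral of $e^{it\omega}$ against any integrable function of $(x,\delta)$ tends to zero.

*Proof.* Part (i) holds because $\tau$ is not an integer. For (ii), take the first nonconstant $\omega_n$ and a variable on which it depends. Its derivative $\partial\omega_n$ is nonzero almost everywhere, and
$$\partial(t\omega)=W^{\tau-n}\left[\partial\omega_n+O(1/W)\right]$$
locally in $C^1$. Integration by parts proves the claim for smooth test functions compactly supported away from the excluded set and the zeros of $\partial\omega_n$. These are dense in $L^1$. ∎

### C. Time evolution of the entanglement entropy

In the generic case, $n_l$ commutes with (7) up to the remainder. Hence $\|n_l(t)-n_l\|\to0$, and bounded convergence gives part (a).

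Now center $\Lambda$ on the cut $(0,1)$. Let $D_\times$ collect the monomials in (7) that contain this bond. It is diagonal and commutes with all other explicit terms. Up to unitaries on the two halves and a vanishing norm error, the state is therefore
$$\sum_{\mu,\nu}\sqrt{p(\mu)p(\nu)}\,e^{-itE(\mu,\nu)}|\mu,\nu\rangle. \tag{8}$$
Here $\mu,\nu$ are the left and right dimer configurations, and $E$ is the eigenvalue of $D_\times$. Appendix A1 shows that (8) also reproduces both entropies, with vanishing mean error, uniformly in $L$.

*Existence of the limits.* Let $\omega$ be any integer combination of the $E(\mu,\nu)$. By homogeneity, each $\omega_n$ with $n\ge1$ is zero or nonconstant. The constant $\omega_0$ comes from $Vz_0z_1$.

By Lemma 2, the only cubic monomial of $D_\times$ that depends on $x_2$ is $v_{(0,1)}a_{(1,2)}^2$. On dimer configurations it equals
$$-\frac{Vz_0z_1}{2(x_1-x_2)^2}. \tag{9}$$
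Thus $\omega_0\ne0$ implies that $\omega_2$ is nonconstant. By Lemma 3, $\overline{e^{it\omega}}$ always tends to 0 or 1. The phases in (8) therefore converge jointly in distribution, and $s_2,s_{\rm e}$ exist.

*Purity.* The purity of (8) is
$$\sum_{\mu,\mu',\nu,\nu'}p(\mu)p(\mu')p(\nu)p(\nu')\cos t\omega,$$
$$\omega=E(\mu,\nu)-E(\mu',\nu)-E(\mu,\nu')+E(\mu',\nu'). \tag{10}$$
Count dimers outward from the cut. Suppose that $\mu,\mu'$ first differ at the $i$th dimer and $\nu,\nu'$ at the $j$th. Put $m=i+j-1$, with $m=\infty$ and $\omega=0$ if either pair agrees everywhere.

A monomial contributes to $\omega$ only if it covers the $2m-1$ bonds between these two dimers. Each of the $m-1$ dimers in between has $s=\pm1$. Lemma 2 gives
$$\omega=\pm\frac{V^m}{W^{3(m-1)}}\left[\prod_{n=1}^{m-1}\frac1{2\xi_n^3}+O(1/W)\right]. \tag{11}$$
For $m>k$, the cosine tends to one. For $m\le k$, its average tends to zero by Lemma 3, using (9) when $m=1$.

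The indices $i,j$ are independent geometric variables, so $m$ has the distribution $\pi_m=m(1-y)^2y^{m-1}$. The mean purity tends to $1-\sum_{m\le k}\pi_m=P_k$.

*Variance.* Take frequencies $\omega,\omega'$ with $m<m'\le k$. Then $\omega$ has a nonconstant coefficient at an order at most $\max(2,3m-3)$, whereas $\omega'$ vanishes below order $3m$. Lemma 3(ii) applies to $\omega\pm\omega'$, so the two contributions are asymptotically uncorrelated. The limiting variance of the purity is at most
$$\sum_m\pi_m^2\le\max_m\pi_m\le1-y. \tag{12}$$

*Entropy bounds.* Fix a reference configuration $\nu_0$. A unitary on the left half replaces $E(\mu,\nu)$ by $E(\mu,\nu)-E(\mu,\nu_0)$. By (11), the resulting phases asymptotically depend on only the first $k$ dimers of $\mu$. The remaining left dimers factor out.

The reduced state of these $k$ dimers has diagonal $p$. In the limit, its purity is thus at least $y^k$ and its von Neumann entropy at most $kh(q)$. Since the logarithm has Lipschitz constant $y^{-k}$ on $[y^k,1]$, Eq. (12) gives (5). Jensen's inequality gives $s_2\ge-\ln P_k$. The matching lower bound on $s_{\rm e}$ is in Appendix A2. This proves (b) and (d).

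### D. Density fluctuations

*Reduction to one resonant bond.* The derivative $\dot n_j$ is a combination of the operators $Y=c_j^\dagger c_{j\pm1}$ and their adjoints. They obey
$$\dot Y=i(\epsilon_j-\epsilon_{j\pm1})Y+O(1),$$
with a norm bound independent of the fields. Solving for $Y$ and integrating within the time window gives, for any state and any $t$,
$$\mathscr F_j\le\frac{C}{(1+|\delta|)^2}. \tag{13}$$
Here $\delta$ is the smaller in modulus of the two adjacent detunings.

Split $\overline{\mathscr F}_j$ according to which bond has the smaller detuning, and use the resonant parametrization on that bond. The measure of its two fields becomes $(dx_l/2)(d\delta/2W)$. By (13), the range $|\delta|>R$ contributes $O(1/R)$ to $W\overline{\mathscr F}_j$, and sites near the chain ends are negligible.

Every bulk site belongs to one bond inside a dimer and one bond between dimers. The two sites of a resonant bond have asymptotically equal fluctuations, because (7) conserves $n_l+n_r$. Hence
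$$f=\tfrac12(f_{\rm in}+f_{\rm out}), \tag{14}$$
where each term is the limit of $\int d\delta\,\mathscr F_l$, averaged over $x$, for that type of bond. It suffices to compute with bounded $\delta$ and then extend the range.

*Oscillation of the bond.* In (7), only monomials touching $l$ or $r$ affect $n_l(t)$. They conserve the configuration $\mu$ of the other sites. With one particle on the bond, they describe a two-level system with precession vector
$$\boldsymbol\Omega_\mu=(-1,0,\delta_\mu)+O(1/W),\qquad \delta_\mu=\delta+V(n_{l-1}-n_{r+1}).$$
For an initial Bloch vector $(w_x,0,w_z)$, and with $\Omega_\mu=|\boldsymbol\Omega_\mu|$,
$$\langle n_l(t)\rangle=\text{const}+\sum_\mu p(\mu)\,\alpha_\mu\cos\Omega_\mu t+o(1),\qquad \alpha_\mu=\frac{w_z+\delta_\mu w_x}{2(1+\delta_\mu^2)}. \tag{15}$$
The window variance is a double sum over $\mu,\mu'$, with convergent amplitudes and phases $t(\Omega_\mu\pm\Omega_{\mu'})$.

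The sum frequencies depend on $\delta$ at leading order. So do the difference frequencies with $\delta_\mu\ne\delta_{\mu'}$. Both drop out by Lemma 3. A pair with $t(\Omega_\mu-\Omega_{\mu'})\to0$ contributes
$$\tfrac12\,p(\mu)p(\mu')\,\alpha_\mu\alpha_{\mu'}\,\kappa(\delta_\mu).$$

Let now $\delta_\mu=\delta_{\mu'}$, and let the nearest difference between $\mu$ and $\mu'$ lie $d$ bonds from $(l,r)$. We use
$$\Omega_\mu-\Omega_{\mu'}=\frac{(\boldsymbol\Omega_\mu+\boldsymbol\Omega_{\mu'})\cdot(\boldsymbol\Omega_\mu-\boldsymbol\Omega_{\mu'})}{\Omega_\mu+\Omega_{\mu'}}.$$
By Lemma 2(ii), this vanishes below order $\lfloor3d/2\rfloor-1$ in $1/W$. At that order the only monomials are those made of the $d$ connecting bonds, on the left or on the right. They are diagonal, so they shift the third component of $\boldsymbol\Omega$, and they enter with the factor $\delta_\mu/\sqrt{1+\delta_\mu^2}$. We check that they do not cancel. Without loss of generality, a nearest difference lies on the right.

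*Bond inside a dimer.* Here $d=2m-1$. For $m\ge2$, the right side contributes the product in (11). It depends on fields absent from the left contribution, so the coefficient of order $3(m-1)$ is nonconstant. For $m=1$, the monomial (9), shifted to the sites $r,r+1,r+2$, makes the coefficient of order two depend on $x_{r+2}$.

The surviving pairs therefore agree on $k$ dimers on each side, which has weight $y^{2k}$. We have $w_z^2=2y-1$ and $w_x^2=2(1-y)$. After shifting the integration variable to $\delta_\mu$, the cross term is odd, and
$$f_{\rm in}=\left[(2y-1)F_0+2(1-y)F_2\right]y^{2k}.$$

*Bond between dimers.* The bond holds one particle if the two dimers are both unflipped or both flipped. These sectors have probabilities $(1-q)^2$ and $q^2$, Bloch vectors $(0,0,\mp1)$, and distinct detunings $\delta\pm V$. The two copies must thus be in the same sector.

A further difference lies at $d=2m$. Among the monomials of minimal degree $3m$ on the right, only $a^2v\cdots a^2v$ depends on $x_r$. By Lemma 2(iii) it equals
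$$V^m\,\frac{n_r-n_{r+1}}{4(x_r-x_{r+1})^2}\;z_{r+2m}\prod_{n=1}^{m-1}\frac{-s_n}{2\xi_n^3}.$$
It contributes a pole at $x_r=x_{r+1}$ that no other term of this degree, left or right, possesses. The coefficient of order $3m-1$ is therefore nonconstant, and the pair dephases exactly when $m\le k'$. Hence
$$f_{\rm out}=\left[q^4+(1-q)^4\right]F_0\,y^{2k'}.$$
Together with (14), this proves (c) and completes Theorem 1. ∎

### E. Curvature, effective exponents and single samples

*Curvature.* On the master curve $u$ is linear in $\ln t$, and
$$\frac{d^2\overline{\mathscr S}_2}{du^2}=\frac1{(1+u)^2}>0 .$$
The entropy starts as $(\ln t)^2$ and approaches its final logarithmic slope only as $1-1/u$. For a finite chain one can take $\Lambda$ to be the whole system, and the formula for $P_k$ then holds whenever $L\ge4k$. The convex window of $-\ln P_k$ thus widens with $L$, as does the curved part of the entropy traces in Ref. [1].

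*Effective exponents.* Reference [1] fits a power law in the entropy. On the curve (1) the local exponent is
$$-\frac{d\ln\overline{\mathscr F}}{d\ln\overline{\mathscr S}_2}=\frac{2(1+u)}{u}\left[u-\ln(1+u)\right],$$
which grows without bound. In this limit a power law can only be a local approximation.

*Choice of clock.* At every fixed $q$, Theorem 1 gives, as $\tau\to\infty$,
$$\ln f=-2s_2+O(\ln s_2),\qquad \frac{\ln f}{s_{\rm e}}\to-\frac{2\ln(1/y)}{h(q)}. \tag{16}$$
Both entropies remove the dependence on $W$. Only the Rényi entropy also makes the asymptotic rate independent of the initial state.

*Single samples.* By (5), the Rényi entropy at a single time concentrates at its mean as $q\to0$. It then serves as a clock for individual samples, a case left open in Ref. [1].

## IV. Néel state at weak interaction – Results & Discussion

### A. The same master curve

At $q=0$, superpositions are created only by resonant bonds, whose spacing is of order $W$. The clock then runs on exponentially longer times.

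**Theorem 2.** Let $q=0$ and $u>0$. Average over disorder and over $t\in[T,2T]$, where
$$u=\frac{\pi\,\ln(|V|T)}{8\,W\ln W}. \tag{17}$$
Take first $V\to0$, then $W\to\infty$ with $L/W\to\lambda$, and finally $\lambda\to\infty$. Then
$$\overline{\mathscr I}\to1,\qquad -\ln\overline{\operatorname{Tr}\hat\rho^2}\to u-\ln(1+u),\qquad W\overline{\mathscr F}\to F_0e^{-2u}.$$

*Proof.* Let $\phi_\alpha$ be the real one-particle eigenfunctions at $V=0$, with energies $E_\alpha$ and occupation operators $N_\alpha$. The many-body spectrum is almost surely simple, since its discriminant is a polynomial in the fields that is nonzero for widely separated fields.

At fixed $W$ and $L$ we have $T=O(1/|V|)$. First-order perturbation theory therefore gives the evolution, with a norm error vanishing as $V\to0$, in terms of
$$\sum_\alpha\tilde E_\alpha N_\alpha+V\sum_{\alpha<\beta}U_{\alpha\beta}N_\alpha N_\beta,$$
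$$U_{\alpha\beta}=\sum_j\left[\phi_\alpha(j)\phi_\beta(j+1)-\phi_\alpha(j+1)\phi_\beta(j)\right]^2, \tag{18}$$
where $\tilde E_\alpha=E_\alpha+O(V)$.

Fix $R$, and call a bond a resonance if $|\delta|=|\epsilon_j-\epsilon_{j+1}|\le R$. These events are independent for disjoint bonds, and two adjacent ones have joint probability $O(W^{-2})$. The pairs $(j/W,\delta)$ therefore converge to a Poisson process of intensity $\frac12$. The mean energies $e=(\epsilon_j+\epsilon_{j+1})/2W$ become independent uniform marks on $[-1,1]$.

The following lemma is proved in Appendix B. In it, $o$ and $O$ are meant in probability as $W\to\infty$.

**Lemma 4.**

(i) Each resonance carries two eigenfunctions $\phi_\pm$. They and their energies differ by $o(1)$ from those of the isolated bond.

(ii) The Néel occupations $p_\alpha$ of all other orbitals obey $\sum p_\alpha(1-p_\alpha)\le Z+o(1)$, where $Z\ge0$ and $\limsup\overline Z\le4\lambda/R$.

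(iii) For resonances $A,B$ at distance $d$, let $J_{AB}=U_{++}-U_{+-}-U_{-+}+U_{--}$, the first index referring to $A$ and the second to $B$. Then
$$\ln|J_{AB}|=-2d\ln W+O(W).$$

By (ii), the Néel state is within $\sqrt{2Z}+o(1)$ of its projection on fixed occupations of the other orbitals. We replace these occupations by numbers in (18), with an error that is uniform in time. The evolution is then a sum of $O(1)$ projectors multiplied by phases. By (i), we may use the isolated-bond orbitals in these projectors, again uniformly in time.

Each resonance holds one particle, so the result is a set of two-level systems with Ising couplings proportional to $VJ_{AB}$. The remaining error vanishes as $R\to\infty$. Only $O(1)$ sites are active, which gives $\overline{\mathscr I}\to1$.

The two levels of a resonance have probabilities $\frac12\left(1\pm\delta/\sqrt{1+\delta^2}\right)$. Two copies differ there with probability $1/[2(1+\delta^2)]$. In units of $W$, the differences thus form a Poisson process of intensity
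$$\varrho_R=\frac14\int_{-R}^R\frac{d\delta}{1+\delta^2}\;\longrightarrow\;\frac\pi4 .$$

The frequency in (10) is now $V\sum\pm J_{AB}$, summed over differences $A$ to the left and $B$ to the right of the cut. By (iii), the closest pair dominates. Put $\ell=4u/\pi$. By (17), the time average of the cosine tends to zero if the rescaled distance of that pair is below $\ell$, and to one if it is above. For $\lambda>2\ell$, the mean purity tends to $(1+\varrho_R\ell)e^{-\varrho_R\ell}$, and $\varrho_R\ell\to u$.

For the fluctuations, (13) shows that sites with no adjacent detuning below $R_0$ contribute $O(1/R_0)$ to $W\overline{\mathscr F}$. The number of other sites has a bounded second moment, so convergence in probability suffices for them. We send $R\to\infty$ and then $R_0\to\infty$.

At a resonance $A$, Eq. (15) holds with $w_x=0$ and $w_z=\pm1$. The sum frequencies average out in time. The difference frequencies are $V\sum_B\pm J_{AB}$, and they survive only if the copies agree within distance $\ell W$ on both sides. This has probability $e^{-2\varrho_R\ell}$, except for a fraction $O(1/\lambda)$ of resonances near the ends. With two sites per resonance and intensity $d\delta/2$, the total is $F_0e^{-2u}$. ∎

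### B. Relation to previous work

Serbyn, Papić and Abanin identified interaction-induced dephasing, and the role of rare resonant pairs, as the source of entanglement growth [5]. Assuming local integrals of motion and random phases, they also related temporal fluctuations to the exponential of a diagonal Rényi entropy [6]. That is the closest precursor of (16). Žnidarič computed the entanglement in a model with postulated random diagonal couplings and found a subleading correction to the logarithmic law [7]. The term $-\ln(1+u)$ is its counterpart here.

The first-order Hamiltonian (18) has been used numerically [9], and few-site resonances have been used to describe strong-disorder dynamics [10,11]. Diagonalizing one window while leaving its surroundings arbitrary is familiar from the treatment of Griffiths regions [12,13]. The rigorous entropy bounds of Refs. [14,15] are upper bounds that presuppose localization or a logarithmic light cone.

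The new content of Theorems 1 and 2 is the exact evaluation of both observables for the Hamiltonian (2) with no such hypothesis. This includes the prefactor $F_0/W$ and the full crossover function.

## V. Conclusion

We summarize the results in three statements.

(i) At asymptotically strong disorder, the collapse of the density fluctuations is exact and survives the thermodynamic limit. Near the Néel state its master curve is Eq. (1), with no fitted quantity, for every $V\ne0$.

(ii) The Rényi entropy is the distinguished clock. It yields the decay rate 2 for all dimer states, and it concentrates in single samples near the Néel state.

(iii) The collapse and the convex growth in $\ln t$ both occur with a frozen imbalance. In Theorem 2 they even occur with conserved Anderson occupations. Evidence for delocalization must therefore go beyond these two features.

*Outlook.* The theorems are asymptotic in $W$. They do not decide whether the chain is localized at any fixed $W$, and they do not explain the collapse of the decaying imbalance at $W\le3$. The exact Néel state at fixed $V$ is also not covered. We conjecture that its annealed entropy and fluctuations follow Eq. (1) as well. A proof along the lines of Sec. III would need control of the normal form up to orders proportional to $W$.

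## Appendix A: Entropies

### 1. Continuity and disorder average

Expand the exact evolution in a Dyson series in the central bond. That bond is a sum of three bounded product operators, so the Schmidt coefficients sum to at most $e^{Ct}$. The $i$th largest Schmidt probability is then at most $e^{2Ct}/i^2$. Those with $i>e^{4Ct}$ contribute $o(1)$ to $\mathscr S_{\rm e}$.

Dropping the remainder in (7) changes the state by $O(tW^{-N})$. It leaves a state whose Schmidt rank is bounded in terms of $N$, since $e^{\pm G}$ and $D_\times$ act on $\Lambda$. Fannes' inequality on the first $e^{4Ct}$ probabilities bounds the change of entropy by $O(t^2W^{-N})+o(1)$, which vanishes because $N>2\tau$.

At bounded rank, the factors $e^{\pm G}$ can be removed by continuity. Thus $\mathscr S_{\rm e}$ agrees with its value for (8) up to $o(1)$. So does $\mathscr S_2$, because the purity is norm continuous and that of (8) is bounded below.

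To take the disorder average, choose a compact set of admissible $x$ with probability at least $\frac12$. For large $W$, a window with fields in this set has $\mathscr S_{\rm e}\le C$ at its center, whatever the outside fields. Disjoint translates of the window are independent, and moving the cut by one site changes $\mathscr S_{\rm e}$ by at most $\ln2$. At the end of the chain the entropy is zero.

It follows that $\mathscr S_{\rm e}$ has an exponential tail, uniformly in $W$ and $L$. Since $\mathscr S_2\le\mathscr S_{\rm e}$, both are uniformly integrable.

### 2. Growth rate of the von Neumann entropy

On each side of the cut, group the nearest dimers into $n=\lfloor k/\ell\rfloor$ blocks of fixed length $\ell$. In the state (8), measure the number of flipped dimers in each block. This local measurement cannot increase the mean entanglement.

Afterwards the state has the same form, with $p$ uniform over $M_i$ configurations in left block $i$ and over $M_i'$ in right block $i$. The $M_i,M_i'$ are independent and identically distributed. A block has entropy $\ell h(q)$ and the measurement has $\ell+1$ outcomes, so
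$$\mathbb E\ln M_i\ge\ell h(q)-\ln(\ell+1).$$

The purity calculation of Sec. III C applies to these weights. If $m>k$ and the first left difference lies in block $i$, then the right copies agree on their first $n-i$ blocks. The limiting mean purity is therefore at most
$$\sum_{i=1}^n\ \prod_{j<i}M_j^{-1}\prod_{j\le n-i}(M_j')^{-1}.$$
The term $i=n$ also covers left copies that agree on all $n$ blocks.

Every term contains $n-1$ factors. The inequality $\mathscr S_{\rm e}\ge\mathscr S_2$, Jensen's inequality and the law of large numbers give
$$\liminf_{\tau\to\infty}\frac{s_{\rm e}}k\ge h(q)-\frac{\ln(\ell+1)}\ell .$$
Letting $\ell\to\infty$ proves the claim.

## Appendix B: Proof of Lemma 4

The expected numbers of resonances and of pairs of resonances are bounded. For (i) and (iii) it therefore suffices to condition on one or two specified resonances and leave all other fields independent. At an arbitrarily small cost in probability, we may assume that $d/W$, $\big||e_A|-|e_B|\big|$, $1-|e_{A,B}|$ and $|\delta_{A,B}|$ are bounded away from zero.

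### 1. Resonant orbitals

Let $E^0$ be an energy of the isolated bond, and put $g_j=|\epsilon_j-E^0|^{-1}$ for sites outside it. A union bound gives $\max_jg_j=O(1)$. Taking expectations with the $g_j$ truncated at that level gives
$$\sum_jg_j=O(\ln W),\qquad \sum_jg_jg_{j+1}=O(\ln^2W/W). \tag{B1}$$
The second estimate also holds if its two factors refer to different resonances. Within a bounded distance of either resonance, $g_j=O(1/W)$.

Take $E=E^0+o(1)$ and the solution obeying the right boundary condition. The ratios $\theta_j=\phi(j)/\phi(j-1)$ satisfy
$$\theta_j^{-1}=2(\epsilon_j-E)-\theta_{j+1}.$$
Induction from the end of the chain gives
$$|\theta_j|\le g_j,\qquad \theta_j=\frac{1+O(g_jg_{j+1})}{2(\epsilon_j-E)},$$
and similarly on the left.

Eliminating the two tails changes the $2\times2$ problem on the bond by diagonal terms that are $O(1/W)$ and continuous in $E$. Its determinant thus has a zero within $O(1/W)$ of $E^0$. The tails have norm $o(1)$, since the first ratio is $O(1/W)$ and all products of two consecutive ratios are $o(1)$. This proves (i).

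With $r$ the right site of the bond, (B1) also yields, uniformly in $j>r$,
$$\phi(j)=[1+o(1)]\,\phi(r)\prod_{i=r+1}^j\frac1{2(\epsilon_i-E^0)}. \tag{B2}$$

### 2. Other orbitals

In the Néel state,
$$p_\alpha(1-p_\alpha)=\sum_{i\ \rm odd}\ \sum_{j\ \rm even}\phi_\alpha(i)^2\phi_\alpha(j)^2 .$$
Put $Q(i,j)=\sum_\alpha|\phi_\alpha(i)\phi_\alpha(j)|\le1$. After summing over $\alpha$, each pair of sites contributes at most $Q(i,j)^2$.

We use the strong-disorder fractional-moment bound for the Anderson model [16]: for large $W$, uniformly in $L$,
$$\overline{Q(i,j)}\le C\,(CW^{-1/2})^{|i-j|}.$$
It shows that distances of three or more contribute $O(W^{-1/2})$ in total.

For neighbors, the eigenvalue equations at $j$ and $j+1$ imply
$$2\delta\,\phi(j)\phi(j+1)=\phi(j-1)\phi(j+1)+\phi(j+1)^2-\phi(j)^2-\phi(j)\phi(j+2).$$
The Cauchy–Schwarz inequality then gives $Q(j,j+1)\le2/|\delta|$. Nonresonant bonds contribute at most $Z=\sum_{|\delta|>R}4/\delta^2$, whose mean is at most $4L/(WR)$. On resonant bonds, the other orbitals have total weight $o(1)$, by (i) and completeness. This proves (ii).

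### 3. Coupling between resonances

Let $A$ lie to the left of $B$. Let $r$ be the right site of $A$ and $l$ the left site of $B$. Take an orbital $\alpha$ of $A$ and an orbital $\beta$ of $B$.

For $r\le j<l$, the second product in (18) is uniformly negligible against the first, by (B1). The bonds $j\ge l$ contribute at most $4\sum_{j\ge l}\phi_\alpha(j)^2=o(\phi_\alpha(l-1)^2)$, while $\phi_\beta(l)^2$ is bounded below. The bonds $j<r$ are treated in the same way. Hence
$$U_{\alpha\beta}=[1+o(1)]\sum_{j=r}^{l-1}T_j,\qquad T_j=\phi_\alpha(j)^2\phi_\beta(j+1)^2 .$$

By (B2), $\ln T_j$ is a random walk up to a uniform $o(1)$. Its increments are
$$2\ln|\epsilon_j-E^0_\beta|-2\ln|\epsilon_j-E^0_\alpha|.$$
They have bounded variance, and their mean tends to $2[\gamma(e_B)-\gamma(e_A)]$, where
$$\gamma(e)=\tfrac12\left[(1+e)\ln(1+e)+(1-e)\ln(1-e)\right]-1 .$$
Since $\gamma$ increases strictly with $|e|$, the drift is nonzero. By reflection we may take it to be positive.

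By the law of large numbers, a bounded number of final terms carries the sum to any prescribed accuracy, with probability arbitrarily close to one. Their ratios to $T_{l-1}$ agree up to $1+o(1)$ for all four choices of $\alpha,\beta$, because $g_j=O(1/W)$ there. Thus
$$U_{\alpha\beta}=[1+o(1)]\,\Gamma X_\alpha Y_\beta,\qquad X_\alpha=\phi_\alpha(l-1)^2,\quad Y_\beta=\phi_\beta(l)^2,$$
with a common factor $1\le\Gamma=O(1)$. It follows that
$$J_{AB}=\Gamma\left[(X_+-X_-)(Y_+-Y_-)+o(X_++X_-)\right]. \tag{B3}$$
Here $|Y_+-Y_-|\to|\delta_B|/\sqrt{1+\delta_B^2}\neq0$, and (B2) gives $\ln X_\pm=-2d\ln W+O(W)$.

It remains to exclude a cancellation between $X_+$ and $X_-$. Up to a constant and $o(1)$, $\ln(X_+/X_-)$ is the sum of the independent variables
$$\zeta_j=2\ln\left|\frac{\epsilon_j-E^0_-}{\epsilon_j-E^0_+}\right|,\qquad r<j<l .$$
Fix $0<\eta<1$. Since $E^0_+-E^0_-\ge1$, we have $\zeta_j>2\eta$ whenever $0<\epsilon_j-E^0_+<1/(2\eta)$. This event has probability $1/(4\eta W)$. On the other hand, $|\zeta_j|<\eta$ with probability tending to one. No interval of length $\eta$ therefore has probability above $1-1/(4\eta W)$.

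The Kolmogorov–Rogozin inequality [17] states the following. If each of $n$ independent variables gives every interval of length $\eta$ probability at most $1-c$, then their sum gives every such interval probability at most $C/\sqrt{nc}$.

Here the bound is $C\sqrt{\eta W/d}$, which tends to zero with $\eta$. Hence $|X_+-X_-|/(X_++X_-)$ is bounded away from zero in probability, and (B3) proves (iii). ∎
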